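\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}

\theoremstyle{definition}
\newtheorem{prob}[thr]{Problem}

\theoremstyle{remark}
\newtheorem{obs}[thr]{Observation}

\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\A{\mathcal{A}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Nonnegative rank four depends on the field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a $5\times5$ integer matrix of rank four whose nonnegative rank is four over the reals and five over the rationals. The proof comes down to two determinants of order three. This yields a short proof, with no computer calculations, of Shitov's theorem that the existence of a simplex nested between two polytopes depends on the field.
\end{abstract}

\maketitle

\section{Introduction}

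Let $\K$ be a subfield of $\R$, and let $A$ be a matrix with nonnegative entries in $\K$. We write $\rank_+(A,\K)$ for the least number of nonnegative rank-one matrices over $\K$ that add up to $A$. For $\K=\R$, this is the \textit{nonnegative rank} of $A$, which is used in data analysis~\cite{LS} and in the theory of extended formulations of polytopes~\cite{Yan}. Over any $\K$, it is at least $\rank(A)$ and at most the number of rows of $A$.

The \textsc{exact nmf} problem of Vavasis~\cite{Vav} is to decide whether this lower bound is attained. Shitov~\cite{Sh} proved that the answer can change with the field. He found a number field $\F\subset\R$ and a matrix $A$ over $\F$ for which
\begin{equation}\label{eqmain}
d=\rank(A)=\rank_+(A,\R)<\rank_+(A,\F)=d+1
\end{equation}
holds with $d=5$. His field has degree $16$ over $\Q$, and his proof is a second-order perturbation analysis of a simplex in $\R^4$, supported by computer algebra. He asked whether one can have $d=4$, and whether one can have $\F=\Q$. We show that both are possible at once, and that a much simpler proof is then available.

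\begin{thr}\label{thrM}
The matrix
$$M=\begin{pmatrix}
5&0&1&1&3\\
0&5&1&1&3\\
1&1&1&0&1\\
1&1&0&1&1\\
3&3&1&1&4
\end{pmatrix}$$
satisfies $\rank(M)=\rank_+(M,\R)=4$ and $\rank_+(M,\Q)=5$.
\end{thr}

The main result of~\cite{Sh}, in both its matrix form and its geometric form, is contained in the case $d=5$ of the following consequence.

\begin{thr}\label{thrP}
Let $d\geqslant4$. Then~\eqref{eqmain} holds with $\F=\Q$ for some nonnegative integer matrix $A$. Moreover, there are polytopes $P,Q\subset\R^{d-1}$ with these properties:

\noindent (I) all vertices of $P$ and $Q$ are rational;

\noindent (II) $P$ has dimension $d-1$ and is contained in $Q$;

\noindent (III) some $(d-1)$-simplex $\Delta$ satisfies $P\subset\Delta\subset Q$;

\noindent (IV) no $(d-1)$-simplex with rational vertices satisfies these inclusions.
\end{thr}

The question of whether the rational and real nonnegative ranks can differ goes back to Cohen and Rothblum~\cite{CR}. It was settled by Chistikov, Kiefer, Maru\v{s}i\'c, Shirmohammadi and Worrell~\cite{CKMSW}, whose $6\times11$ matrix has rank $4$ and nonnegative ranks $5$ and $6$, and independently by Shitov~\cite{ShRev}, whose $21\times21$ matrix has nonnegative ranks $19$ and $20$. As explained in~\cite{Sh}, these papers do not treat the case $\rank(A)=\rank_+(A,\R)$, and we know of no earlier proof of~\eqref{eqmain} other than the original one.

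Several ingredients of our argument come from this work. Sorting the factors according to which of two coordinates vanishes is a step in~\cite{CKMSW}. Using zeros to isolate a submatrix with unknown entries, whose small rank then forces a quadratic irrationality, is the strategy of~\cite{ShRev}. The last row and column of $M$ serve to exclude unwanted factorizations of the remaining block, and extra rows or columns play this role in~\cite{CKMSW,KK}, as do extra vertices in~\cite{Sh}. There they are chosen close to a prescribed factorization. Here they impose a single linear relation, and the signs of its coefficients are enough to separate the summands, so no estimates are needed.

In Section~2, we find the rank of $M$ and factor it over $\R$. In Section~3, we rule out a rational factorization, which proves Theorem~\ref{thrM}. Section~4 contains the routine passage to Theorem~\ref{thrP}. None of these proofs relies on a cited result.

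\section{The matrix $M$}

The matrix $M$ is symmetric, and each of its rows satisfies
\begin{equation}\label{eqL}
x_1+x_2=x_3+x_4+x_5.
\end{equation}
Subtracting the third and fourth rows from each of the first two, we see that the leading $4\times4$ minor of $M$ equals $\det\left(\begin{smallmatrix}3&-2\\-2&3\end{smallmatrix}\right)=5$. So $\rank(M)=4$, and the row and column spaces of $M$ both coincide with the hyperplane~\eqref{eqL}.

\begin{lem}\label{lemreal}
We have $\rank_+(M,\R)=4$.
\end{lem}

\begin{proof}
The numbers $a=(5+\sqrt5)/2$ and $b=(5-\sqrt5)/2$ are greater than one and satisfy $a+b=ab=5$. Hence $1/a+1/b=1$ and $a/b+b/a=3$, which gives
$$M=\begin{pmatrix}
1&1&0&0\\
0&0&1&1\\
1/a&0&1/b&0\\
0&1/b&0&1/a\\
1/b&1/a&1/a&1/b
\end{pmatrix}
\begin{pmatrix}
a&0&1&0&a-1\\
b&0&0&1&b-1\\
0&b&1&0&b-1\\
0&a&0&1&a-1
\end{pmatrix}.$$
Both factors are nonnegative, so $\rank_+(M,\R)\leqslant4=\rank(M)$.
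\end{proof}

\section{Rational factorizations}

A nonnegative rank-one matrix can be written as $uv^\top$ with nonzero nonnegative vectors $u,v$. We need one standard fact about sums of such matrices.

\begin{obs}\label{obsspan}
If a matrix of rank $d$ is a sum of $d$ matrices of the form $uv^\top$, then the $u$'s are a basis of its column space, and the $v$'s are a basis of its row space.
\end{obs}

\begin{proof}
Each of these spaces has dimension $d$ and lies in the span of the corresponding $d$ vectors.
\end{proof}

\begin{lem}\label{lemrat}
We have $\rank_+(M,\Q)=5$.
\end{lem}

\begin{proof}
Since $M$ has rank four and five rows, we only need to exclude that $M$ is a sum of four rational nonnegative rank-one matrices. Suppose it is, and let $uv^\top$ be any of the summands. By Observation~\ref{obsspan}, the nonzero nonnegative vectors $u,v$ satisfy~\eqref{eqL}, so their coordinates obey
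$$u_1+u_2>0,\qquad v_1+v_2>0.$$
Also, $M_{12}=M_{21}=0$ implies $u_1v_2=u_2v_1=0$. If $u_1>0$, we get successively $v_2=0$, $v_1>0$, $u_2=0$. If $u_1=0$, we get $u_2>0$ and $v_1=0$.

Thus $M=Y+Z$, where $Y$ is the sum of the summands with $u_2=v_2=0$, and $Z$ is the sum of those with $u_1=v_1=0$. The matrix $Y$ agrees with $M$ in the first row and column, and $Z$ agrees with $M$ in the second row and column. Both vanish at the positions $(3,4)$ and $(4,3)$, because $M$ does. Therefore, the principal submatrices of $Y$ on the indices $1,3,4$ and of $Z$ on the indices $2,3,4$ are
$$\begin{pmatrix}
5&1&1\\
1&s&0\\
1&0&t
\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}
5&1&1\\
1&1-s&0\\
1&0&1-t
\end{pmatrix}$$
for some $s,t\in\Q$. Both contain the nonsingular submatrix $\left(\begin{smallmatrix}5&1\\1&0\end{smallmatrix}\right)$, so each of $Y,Z$ takes at least two of the four summands, and hence exactly two. The two displayed matrices are therefore singular, that is,
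$$5st-(s+t)=0,\qquad 5st-4(s+t)+3=0.$$
We get $s+t=1$ and $st=1/5$. Then $(s-t)^2=1/5$, which is impossible in $\Q$.
\end{proof}

The proof of Theorem~\ref{thrM} is complete.

\section{The polytopes $P$, $Q$, $\Delta$}

We deduce Theorem~\ref{thrP} by adding a diagonal block, as suggested in~\cite{Sh}, and using the usual correspondence between factorizations and nested simplices~\cite{CR,Vav}.

Let $A$ be the block-diagonal matrix formed by $M$ and the identity matrix of order $d-4$, so that $\rank(A)=d$. Each diagonal entry of the identity block is the only nonzero entry in its row and column. In a representation of $A$ as a sum of nonnegative rank-one matrices, a summand that is positive at such an entry must therefore vanish everywhere else. There are at least $d-4$ summands of this kind, and the others add up to $M$ padded with zeros. Hence $\rank_+(A,\K)\geqslant\rank_+(M,\K)+d-4$ for every $\K$, and the opposite inequality is obvious. Now Theorem~\ref{thrM} gives~\eqref{eqmain} with $\F=\Q$.

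The row space of $A$ is the hyperplane $L\subset\R^{d+1}$ defined by~\eqref{eqL}. Let $\A$ be the set of those points of $L$ whose coordinates sum to one. Deleting the coordinates $x_1$ and $x_3$ is an affine bijection $\A\to\R^{d-1}$ that preserves rationality in both directions, so we may work in $\A$. We divide each row of $A$ by the sum of its entries and take $P$ to be the convex hull of the resulting points. We take $Q$ to be the set of all nonnegative points of $\A$.

The set $Q$ is bounded and is defined by rational linear constraints, and $P$ is the convex hull of rational points, which proves~(I). The rows of $A$ are nonnegative and span $L$, which proves~(II).

For~(III), we write $A$ as a sum of $d$ real nonnegative matrices $uv^\top$, scaled so that the coordinates of each $v$ sum to one. By Observation~\ref{obsspan}, the $v$'s form a basis of $L$, so they are the vertices of a $(d-1)$-simplex $\Delta\subset Q$. Every normalized row of $A$ is a nonnegative combination of the $v$'s, and comparing coordinate sums shows that this combination is convex. So $P\subset\Delta$.

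For~(IV), suppose that a $(d-1)$-simplex $\Delta'$ with rational vertices satisfies $P\subset\Delta'\subset Q$. Its vertices form a basis of $L$ consisting of nonnegative rational vectors. The coefficients of any row of $A$ in this basis are rational, being the unique solution of a rational linear system, and they are nonnegative because $P\subset\Delta'$. We get $\rank_+(A,\Q)\leqslant d$, contrary to~\eqref{eqmain}. This proves Theorem~\ref{thrP}.

\section{Conclusion}

Theorem~\ref{thrM} answers Problem~6 of~\cite{Sh} in the affirmative, and neither the nonnegative rank nor the size of $M$ can be reduced. Indeed, Kubjas, Robeva and Sturmfels~\cite[Corollary~4.6]{KRS} proved that the real and rational nonnegative ranks of a rational matrix agree whenever the former is at most three. So a rational matrix for which they differ has rational nonnegative rank at least five, and thus has at least five rows and five columns.

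The example in~\cite{Sh} has an additional feature, not required by the theorem there: all its entries are positive. Our argument makes essential use of the four zeros of $M$, and it leaves the following question unanswered.

\begin{prob}
Can~\eqref{eqmain} hold with $d=4$ and $\F=\Q$ for a matrix without zero entries?
\end{prob}

\end{document}
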